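\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\tb}{\tau_{\mathrm{BCOV}}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[BCOV invariant, blow-up and immersion]
{The blow-up formula for the BCOV invariant\\ from the immersion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang extended the BCOV invariant to compact K\"ahler manifolds carrying a
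pluricanonical divisor, and computed its change under a blow-up.
Besides the anomaly formula, his proof uses four deep theorems on analytic torsion.
We prove the same formula using only one of them,
the immersion formula of Bismut and Lebeau.
The other three are replaced by an identity between Hilbert functions
and a cancellation between two pencils of divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The BCOV torsion is a weighted combination of holomorphic analytic torsions,
which Bershadsky, Cecotti, Ooguri and Vafa \cite{bcov} proposed
as the mirror of genus one curve counting.
Fang, Lu and Yoshikawa \cite{fly} normalized it to an invariant of Calabi--Yau threefolds,
and Eriksson, Freixas i Montplet and Mourougane \cite{efm} did so in every dimension.

Zhang \cite{z} defined the invariant for pairs and proved a blow-up formula.
From that formula, Fu and Zhang \cite{fz} deduced that birational projective
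Calabi--Yau manifolds have equal BCOV invariants.
This paper gives a simpler proof of the blow-up formula.
We first recall the definitions of \cite{z}.

\medskip
\noindent\textbf{BCOV torsion.}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$.
All $L^2$-products carry the factor $(2\pi)^{-n}$.
Put $\theta_p(z)=\sum_q(-1)^{q+1}q\sum_\mu\mu^{-z}$,
where $\mu$ runs over the non-zero eigenvalues of the
$\overline\partial$-Laplacian on $(p,q)$-forms.
By the \emph{lattice} of $H^k(M)$ we mean $(2\pi)^{k/2}H^k(M,\Z)/\mathrm{torsion}$.
Let $v_k$ be the logarithm of its $L^2$-covolume. Then
\begin{equation}\label{eq-bcov}
\tb(M,\omega)=\sum_p(-1)^pp\,\theta_p'(0)+\sum_k(-1)^kk\,v_k .
\end{equation}
This is the logarithm of the Quillen norm of the integral generator of
$\bigotimes_k(\det H^k(M))^{(-1)^kk}$.

\medskip
\noindent\textbf{BCOV invariant.}
Fix an integer $d\neq0$.
A \emph{$d$-Calabi--Yau pair} $(X,\gamma)$ consists of a compact K\"ahler manifold
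and an invertible meromorphic section of $K_X^d$ whose divisor
$D=\sum_{j=1}^lm_jD_j$ has simple normal crossing support, with all $m_j\neq-d$.
For $J\subseteq\{1,\dots,l\}$, put
\[
D_J=\bigcap_{j\in J}D_j,\qquad
w^J=\prod_{j\in J}\frac{-m_j}{m_j+d},\qquad
\chi_d(X,\gamma)=\chi_d(X,D)=\sum_Jw^J\chi(D_J),
\]
where $D_\emptyset=X$. The last sum is also used when $D$ is not pluricanonical.

For $j\in J$, let $L_{J,j}$ be the normal bundle of $D_J$ in $D_{J\setminus j}$.
Locally $\gamma=u\prod_jz_j^{m_j}$, where $z_j$ is an equation of $D_j$
and $u$ is a frame of $K_X^d$. The residue
$\gamma_J=u\prod_{j\notin J}z_j^{m_j}\prod_{j\in J}(dz_j)^{m_j}$
is a meromorphic section of
\[
K_J=K_X^d|_{D_J}\otimes\bigotimes_{j\in J}L_{J,j}^{-m_j}
=K_{D_J}^d\otimes\bigotimes_{j\in J}L_{J,j}^{-m_j-d}.
\]
(Multiplying the residue along $D_j$ by a constant depending only on $m_j$
would affect none of our arguments.)
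A K\"ahler form $\omega$ on $X$ induces metrics on all these bundles.
Let $\widetilde c_{J,j}$ be the Bott--Chern form of
$0\to TD_J\to TD_{J\setminus j}\to L_{J,j}\to0$, with the sign convention
$dd^c\,\widetilde c_{J,j}=c(TD_{J\setminus j})-c(TD_J)c(L_{J,j})$. Put
\[
a_J=\frac1{12}\int_{D_J}\ctop(TD_J)\log|\gamma_J|^{2/d},\qquad
b_{J,j}=\frac1{12}\int_{D_J}\widetilde c_{J,j}.
\]
The BCOV invariant is
\begin{equation}\label{eq-tau}
\tau_d(X,\gamma)=\sum_Jw^J\Big(\tb(D_J,\omega)-a_J
-\sum_{j\in J}\frac{m_j+d}{d}\,b_{J,j}\Big).
\end{equation}
It does not depend on $\omega$ (Proposition \ref{prop-basic}).
Allowing $D_j$ to be disconnected or empty, or $m_j$ to be zero,
changes neither $\chi_d$ nor $\tau_d$, and we allow it.

\medskip
\noindent\textbf{Blow-up formula.}
Let $Y\subset X$ be a connected closed submanifold of codimension $r\geqslant1$.
Assume that $Y,D_1,\dots,D_l$ are locally coordinate subspaces of a common chart.
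Number the $D_j$ so that exactly $D_1,\dots,D_s$ contain $Y$.
Let $f:X'\to X$ be the blow-up along $Y$,
with exceptional divisor $E$ and strict transforms $D_j'$. Then
\[
\mathrm{div}(f^*\gamma)=m_0E+\sum_{j=1}^lm_jD_j',\qquad
m_0=m_1+\dots+m_s+(r-1)d .
\]
Put $D_Y=\sum_{j>s}m_j(D_j\cap Y)$ and $D_E=\sum_{j\geqslant1}m_j(D_j'\cap E)$.
Let $\gamma_{r,m_1,\dots,m_s}$ be the meromorphic section of $K_{\CP^r}^d$ equal to
$z_1^{m_1}\cdots z_s^{m_s}(dz_1\wedge\dots\wedge dz_r)^d$ on $\C^r$.

\begin{thm}\label{thm-main}
If $m_0\neq-d$, then $\chi_d(X',f^*\gamma)=\chi_d(X,\gamma)$ and
\begin{multline*}
\tau_d(X',f^*\gamma)-\tau_d(X,\gamma)\\
=\chi_d(E,D_E)\,\tau_d(\CP^1,\gamma_{1,m_0})
-\chi_d(Y,D_Y)\,\tau_d(\CP^r,\gamma_{r,m_1,\dots,m_s}).
\end{multline*}
\end{thm}

The main theorem of \cite{z} is the case $d>0$ and $m_1,\dots,m_s>0$,
where $m_0\neq-d$ is automatic.

We keep Zhang's plan: deform to the normal cone \cite{bfm},
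then take an adiabatic limit on a projective bundle.
Section \ref{sect-inv} follows his argument.
The difficulty lies in two properties of $\tb$,
which are Theorems \ref{thm-adiabatic} and \ref{thm-degeneration} below.
In \cite{z} they rest on the immersion formula \cite{bl},
the submersion formula \cite{bb},
the blow-up formula for Quillen metrics \cite{b97}
and the vanishing of de Rham torsion forms \cite{b04}.
We use only the first of these, with the basic formulas of \cite{bgs}.
Analytic torsion forms do not appear, and no result of \cite{z} is assumed.
There are two changes.
\begin{itemize}
\item[-] Consider the difference between Quillen metrics on a fiber bundle and on its base.
By the immersion formula, embedding the fiber in a larger one changes this difference
only by a characteristic number of the base.
An identity between Hilbert functions then shows that
the difference is itself a characteristic number.
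\item[-] The deformation to the normal cone and its blow-up are two pencils of divisors,
which coincide near their singular points.
We apply the immersion formula to both and subtract, and the singular terms cancel.
This also removes the filtration between $f^*\Omega^p_X$ and $\Omega^p_{X'}$ used in \cite{z}.
\end{itemize}

Both steps have precedents.
Bost \cite{bost} and R\"ossler \cite{ro} related the torsion of projective spaces
to the immersion formula.
Burgos Gil, Freixas i Montplet and Li\c tcanu \cite{bfl} reproved the submersion formula
for algebraic varieties by factoring projective morphisms through closed immersions.
Over a K\"ahler base $Y$, a projective bundle need not embed in $Y\times\CP^N$,
and Lemma \ref{lem-hilbert} replaces that factorization.
Treating the fibers of a degeneration as divisors of the total space is a method of
Bismut \cite[\S5]{b97} and Yoshikawa \cite{y}.
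Relative logarithmic forms come from Steenbrink \cite{st},
and were applied to the BCOV torsion in \cite{efm}.

\medskip
\noindent\textbf{Notations.}
We write $dd^c=\overline\partial\partial/2\pi i$.
Vector bundles are holomorphic, and $\PP(V)$ is the space of lines in $V$.
A characteristic class of a Hermitian bundle stands for its Chern--Weil form.
Bott--Chern classes are represented by the universal local formulas of \cite{bgs}.
We write $\lambda(M,\xi)=\bigotimes_q(\det H^q(M,\xi))^{(-1)^q}$.
Canonical isomorphisms between such lines are those of \cite{km}.
Up to sign, they are compatible with exact sequences of complexes
and with derived direct images.

\section{Preliminaries}

\subsection{Quillen metric}

Let $(M,\omega)$ be compact K\"ahler and let $\xi$ be a Hermitian bundle on $M$.
The Quillen metric $\|\cdot\|$ on $\lambda(M,\xi)$ is $e^{\theta'(0)/2}$ times the $L^2$-metric,
where $\theta$ is defined like $\theta_p$ with $\xi$ in place of $\Omega^p_M$.
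The next two theorems are our analytic input.
The sign conventions for their Bott--Chern forms will play no role.

\begin{thm}[Bismut--Gillet--Soul\'e {\cite[Theorems 0.1--0.3]{bgs}}]\label{thm-bgs}
\leavevmode
\begin{itemize}
\item[a)] A change of $\omega$ and of the metric on $\xi$ changes $\log\|\cdot\|^2$
by the integral of the Bott--Chern form of $\Td(TM)\ch(\xi)$.
If these metrics depend smoothly on a point of $\CP^1$, then
$dd^c\log\|\cdot\|^2=-\big[\int_M\Td(TM)\ch(\xi)\big]^{(1,1)}$ on $\CP^1$.
\item[b)] For an exact complex $\xi_\bullet$ of Hermitian bundles,
the canonical generator $\sigma$ of $\bigotimes_j\lambda(M,\xi_j)^{(-1)^j}$ satisfies
$\log\|\sigma\|^2=\int_M\Td(TM)\,\widetilde{\ch}(\xi_\bullet)$.
\end{itemize}
\end{thm}

Let $S\subset M$ be a closed submanifold with normal bundle $N$, both with the induced metrics.
Let $\eta$ be a Hermitian bundle on $S$,
and let $(\xi_\bullet,v)$ be a resolution of $\eta$ by Hermitian bundles on $M$.
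Bismut's \emph{condition (A)} says that the canonical isomorphisms
$H_j(\xi_\bullet|_S)\simeq\Lambda^jN^*\otimes\eta$ are isometries.
It can always be met by changing the metrics of $\xi_\bullet$ near $S$,
and this can be done invariantly if a compact group acts on the data.

\begin{thm}[Bismut--Lebeau {\cite[Theorem 0.1]{bl}}]\label{thm-bl}
Under condition (A), the canonical generator $\sigma$ of
$\bigotimes_j\lambda(M,\xi_j)^{(-1)^j}\otimes\lambda(S,\eta)^{-1}$ satisfies
\[
\log\|\sigma\|^2=\int_M\Td(TM)\,T(\xi_\bullet)+\int_S\beta\,\ch(\eta),
\]
where $\beta=\Td(TS)R(N)-\Td(N)^{-1}\widetilde{\Td}(TS,TM|_S)$
and $R$ is the Gillet--Soul\'e genus.
\end{thm}

Here $T(\xi_\bullet)$ is the Bott--Chern current \cite[\S1]{bgs2}.
Up to powers of $2\pi i$, it is the zeta-regularized integral against $du/u$ of the forms
\begin{equation}\label{eq-super}
\mathrm{Tr}_{\mathrm s}\big[\mathsf N\exp\big(-(\nabla+\sqrt u\,(v+v^*))^2\big)\big],
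\qquad u>0,
\end{equation}
where $\mathsf N$ is the degree operator.
So $T$ is local in the data, and $T(F\otimes\xi_\bullet)=\ch(F)T(\xi_\bullet)$.
It vanishes on any open set where $\xi_\bullet$ is an isometric isomorphism $\xi_1\to\xi_0$.

Suppose that $S$ is the divisor of a section $\mathbf s$ of a line bundle $L$,
and that $\xi_\bullet$ is $\mathbf s:\xi\otimes L^{-1}\to\xi$.
Then (A) means $|d\mathbf s|=1$ on $S$, and by \cite[Theorems 3.15, 3.17]{bgs2}
(see also \cite[(5.5)]{y}),
\begin{equation}\label{eq-koszul}
\int_M\Td(TM)\,T(\xi_\bullet)=\int_M\Td(TM)\Td(L)^{-1}\ch(\xi)\log|\mathbf s|^2 .
\end{equation}

\subsection{Characteristic forms}

If $T$ has Chern roots $x_1,\dots,x_n$, then
$\Td(T)\sum_p(-y)^p\ch(\Lambda^pT^*)=\prod_jx_j(1-ye^{-x_j})/(1-e^{-x_j})$.
The value and the derivative at $y=1$ give
\begin{equation}\label{eq-classes}
\begin{split}
\Td(T)\sum_p(-1)^p\ch(\Lambda^pT^*)&=c_n,\\
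\Td(T)\sum_p(-1)^pp\,\ch(\Lambda^pT^*)&=-c_{n-1}+\frac n2c_n-\frac1{12}c_1c_n+\cdots,
\end{split}
\end{equation}
where the omitted terms have degree greater than $n+1$.

Let $\pi:P\to Y$ be a holomorphic submersion of compact manifolds,
with vertical tangent bundle $T_\pi$.
Let $\omega_Y$ be a K\"ahler form on $Y$,
and let $\omega_P$ be a closed real $(1,1)$-form on $P$ that is positive on the fibers.
For small $\e>0$, the form $\omega_\e=\omega_P+\e^{-1}\pi^*\omega_Y$ is K\"ahler.

\begin{lem}\label{lem-split}
After smooth gauge transformations, the metric and the $\overline\partial$-operator of
$(TP,\omega_\e)$ converge smoothly, as $\e\to0$, to those of the orthogonal sum
$(T_\pi,\omega_P)\oplus\pi^*(TY,\omega_Y)$.
A map between two such tangent bundles that preserves the vertical parts
converges to the sum of the maps it induces on the two summands.
Hence Chern and Bott--Chern forms built from these data converge to those built from the sums.
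\end{lem}

\begin{proof}
Choose a smooth splitting $TP=T_\pi\oplus\pi^*TY$ and pull back by $\mathrm{diag}(1,\sqrt\e)$.
In the metric, in $\overline\partial$ and in the maps,
the off-diagonal blocks are multiplied by $\sqrt\e$.
The diagonal blocks of the metric become $\omega_P$ and $\omega_Y+O(\e)$.
The other diagonal blocks are unchanged.
\end{proof}

We combine this lemma with two standard facts.
The Bott--Chern class of an orthogonally split sequence is zero.
Adding a fixed Hermitian bundle $F$ to two consecutive terms of a sequence multiplies
$\widetilde{\Td}$ by $\Td(F)$ and $\widetilde c$ by $c(F)$.

\subsection{A formula for the BCOV torsion}

Call a Hermitian metric $h$ on $H^\bullet(M,\C)$ \emph{admissible}
if the spaces $H^{p,q}$ are orthogonal and conjugation is an isometry.
Given such an $h$, let $v_k(M)$ be the logarithm of the $h$-covolume of the lattice,
and let $Q_p(M)=\log(\|\cdot\|^2/|\cdot|_h^2)$ on $\lambda(M,\Omega^p)$.
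The following lemma restates observations of \cite{efm} and \cite{z}.

\begin{lem}\label{lem-h}
For every admissible metric,
\[
\sum_p(-1)^pp\,Q_p+\sum_k(-1)^kk\,v_k=\tb(M,\omega),\qquad
\sum_p(-1)^pQ_p+2\sum_k(-1)^kv_k=0 .
\]
\end{lem}

\begin{proof}
A change of $h$ multiplies its determinant on $H^{p,q}$ by some $e^{\ell_{p,q}}$,
with $\ell_{p,q}=\ell_{q,p}$.
This adds $-\sum_q(-1)^q\ell_{p,q}$ to $Q_p$ and $\frac12\sum_{p+q=k}\ell_{p,q}$ to $v_k$,
so neither left hand side changes.
We may thus take the $L^2$-metric, for which $Q_p=\theta_p'(0)$.
The first identity is then \eqref{eq-bcov}.
The operator $\partial$ is exact on each non-zero eigenspace of the Laplacian,
so $\sum_p(-1)^p\theta_p=0$.
The lattices of $H^k$ and $H^{2n-k}$ are dual under $(2\pi)^{-n}\int_M$,
and the Hodge star is an isometry.
Hence $v_k+v_{2n-k}=0$, and the second identity follows.
\end{proof}

\section{Two properties of the BCOV torsion}

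\subsection{A lemma on Hilbert functions}

Let $G=\mathrm{GL}_n(\C)$.
A \emph{$G$-variety} will mean a smooth connected $G$-stable closed subvariety $Z$ of $\PP(W)$,
for some algebraic representation $W$.
Let $K(Z)$ be the Grothendieck ring of equivariant vector bundles,
and let $\chi(Z,\cdot):K(Z)\to K(\mathrm{pt})$ be the equivariant Euler characteristic.
We use two facts from \cite[\S\S5.1--5.2]{cg}.
Equivariant coherent sheaves have finite resolutions by equivariant bundles,
so closed immersions have direct images.
The classes $\OO(-j)$ with $0\leqslant j<\dim W$ form a basis of $K(\PP(W))$ over $K(\mathrm{pt})$.

\begin{lem}\label{lem-hilbert}
Let $A$ be an abelian group.
Suppose that each $G$-variety $Z$ is given a homomorphism $\delta_Z:K(Z)\to A$,
with $\delta_{\mathrm{pt}}=0$ and $\delta_Z\circ i_*=\delta_{Z'}$
for every equivariant closed immersion $i:Z'\to Z$.
Then $\delta_Z=0$ for $Z=\PP(\C^n)$.
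\end{lem}

\begin{proof}
Consider triples $(Z,\mathcal L,x)$, with $\mathcal L$ a very ample equivariant line bundle
and $x\in K(Z)$.
The \emph{Hilbert function} of a triple is $k\mapsto\chi(Z,x\otimes\mathcal L^k)$, for $k\geqslant0$.
We first show:
\begin{itemize}
\item[$(*)$] if the Hilbert functions of finitely many triples $(Z_\nu,\mathcal L_\nu,x_\nu)$
add up to zero, then $\sum_\nu\delta(x_\nu)=0$.
\end{itemize}
Embed all the $Z_\nu$ in $\PP(W)$, where $W=\bigoplus_\nu H^0(Z_\nu,\mathcal L_\nu)^*$.
Write the sum of the direct images of the $x_\nu$ as $\sum_jr_j\OO(-j)$.
Its Hilbert function is zero, and evaluation at $k=0,1,\dots$ gives
$r_0=0$, $r_1=0$, and so on. This proves $(*)$.

Now let $Z=\PP(\C^n)$, $x\in K(Z)$ and $W_i=\Lambda^i\C^n$.
The Koszul complex gives $\sum_i(-1)^iW_i^*\otimes\OO(-i)=0$ in $K(Z)$.
Apply the Adams operation $\psi^k$ (with $\psi^0$ the rank),
multiply by $x\otimes\OO(ak)$ and take $\chi$. For every integer $a$ we get
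\begin{equation}\label{eq-hilbert}
\sum_{i=0}^n(-1)^i\,\psi^k(W_i^*)\;\chi\big(Z,x\otimes\OO((a-i)k)\big)=0 .
\end{equation}
Put $y_i=\sum_p(-1)^p\Omega^p\in K(\PP(W_i))$.
A general diagonal matrix has distinct eigenvalues on $W_i$.
In the Atiyah--Bott fixed point formula \cite{ab} for this matrix,
$y_i$ cancels the denominators, so
$\chi(\PP(W_i),y_i\otimes\OO(k))=\psi^k(W_i^*)$.
For $i<a$, the $i$-th term of \eqref{eq-hilbert} is therefore the Hilbert function of
\[
\big(\PP(W_i)\times Z,\ \OO(1)\boxtimes\OO(a-i),\ (-1)^iy_i\boxtimes x\big).
\]
The space $\PP(W_n)$ is a point.
For $i=a=n$, the term is the Hilbert function of
$(\PP(W_n),\OO(1),(-1)^n\chi(Z,x))$, and $\delta$ vanishes on this class.
Applying $(*)$ with $a=n+1$ and with $a=n$, we obtain
\[
\sum_{i=0}^{n}(-1)^i\delta(y_i\boxtimes x)=0,\qquad
\sum_{i=0}^{n-1}(-1)^i\delta(y_i\boxtimes x)=0 .
\]
Hence $\delta_Z(x)=\delta(y_n\boxtimes x)=0$.
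\end{proof}

For example, take $n=a=2$ and $x=1$, and forget the group.
Then \eqref{eq-hilbert} reads $(2k+1)-2(k+1)+1=0$:
a conic is equivalent to two lines minus a point.

\subsection{Behavior on projective bundles}

A \emph{base datum} consists of a compact K\"ahler manifold $(Y,\omega_Y)$
and Hermitian bundles $V,F$ on $Y$, with $V$ of rank $n$.
A $G$-variety $Z$ gives a bundle $\pi:Z_V\to Y$ associated with the frames of $V$.
An equivariant bundle $\xi$ on $Z$ gives a bundle $\xi_V$ on $Z_V$,
and $R^q\pi_*\xi_V=H^q(Z,\xi)_V$.
Metrics invariant under $\mathrm U(n)$ pass to the associated bundles.

Choose invariant metrics on $\xi$ and on $H^\bullet(Z,\xi)$,
and an equivariant line bundle $\mathcal L$ on $Z$ with an invariant metric of positive curvature.
Give $Z_V$ the K\"ahler form $\omega_\e=c_1(\mathcal L_V)+\e^{-1}\pi^*\omega_Y$,
and give $Y$ the form $\e^{-1}\omega_Y$.
The Leray spectral sequence gives a generator
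\[
\sigma\in\lambda(Z_V,\pi^*F\otimes\xi_V)\otimes
\bigotimes_q\lambda\big(Y,F\otimes H^q(Z,\xi)_V\big)^{(-1)^{q+1}} .
\]
Put $\delta_Z(\xi)=\log\|\sigma\|^2$.
This is a function of the base datum and of small $\e$.
Call such a function \emph{characteristic} if there is a formal power series
$\Phi$ in $c_1,\dots,c_n$ such that, for every base datum, the function tends to
\[
\int_Y\Td(TY)\ch(F)\,\Phi(V)\qquad\text{as }\e\to0 .
\]

\begin{prop}\label{prop-char}
If $Z=\PP(\C^n)$, then $\delta_Z(\xi)$ is characteristic for every $\xi$.
\end{prop}

\begin{proof}
Let $A$ be the group of all such functions modulo the characteristic ones.
We check the hypotheses of Lemma \ref{lem-hilbert}, so $Z$ is now any $G$-variety.

\smallskip
\noindent\textbf{Step 1.} Fiber integrals.

Near a point of $Y$, take coordinates $y$ centered there and a holomorphic frame of $V$
with Gram matrix $h(y)=\mathrm{Id}-\sum R_{i\bar j}y_i\bar y_j+O(|y|^3)$.
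Here $R$ is the curvature of $V$ at the point.
The frame trivializes $Z_V$ and $\xi_V$, and equivariant maps become independent of $y$.
The metric of $\xi_V$ over $y$ is the pull-back of the metric of $\xi$ by $h(y)^{1/2}\in G$.
So along the fiber $y=0$, the connection of $\xi_V$ is the product connection,
and its curvature is that of $\xi$ plus a term in the $dy_i\wedge d\bar y_j$ that is linear in $R$.

Let $\alpha$ be a product of Chern forms and at most one Bott--Chern form,
built from associated Hermitian bundles and equivariant maps.
By the above, $\pi_*\alpha$ is a polynomial in $R$ that does not depend on the base datum.
The frame can be changed by any element of $\mathrm U(n)$, so the polynomial is invariant.
Thus $\pi_*\alpha=\Phi(V)$ for some $\Phi$.
The same holds with the form \eqref{eq-super} in place of the Bott--Chern form,
and hence, after integration in $u$, with the current $T$.
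In all these cases,
\begin{equation}\label{eq-fiber}
\int_{Z_V}\pi^*\big(\Td(TY)\ch(F)\big)\,\alpha\quad\text{is characteristic.}
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Independence of choices.

Changing $\mathcal L$ or the invariant metrics changes $\delta_Z(\xi)$
by the integrals over $Z_V$ and $Y$ in Theorem \ref{thm-bgs}\,a).
By Lemma \ref{lem-split}, and since $T_\pi=(TZ)_V$,
their limits have the form \eqref{eq-fiber}, with fiber $Z$ or a point.
So the class of $\delta_Z(\xi)$ in $A$ is independent of the choices.
Taking $\mathcal L$ trivial shows that $\delta_{\mathrm{pt}}=0$.

\smallskip
\noindent\textbf{Step 3.} Immersions and exact sequences.

Let $Z'\subset Z$ be a $G$-subvariety, equipped with $\mathcal L|_{Z'}$.
Let $\xi_\bullet$ be an equivariant resolution of an equivariant bundle $\eta$ on $Z'$,
with invariant metrics satisfying (A).
In the trivialization of Step 1, $\omega_\e$ has no mixed terms along $y=0$.
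So the normal bundle of $Z'_V$ in $Z_V$ carries the associated metric, for every $\e$.
Hence the resolution $\pi^*F\otimes\xi_{\bullet,V}$ of $\pi^*F\otimes\eta_V$ satisfies (A).

By the compatibility of the canonical isomorphisms,
\[
\sum_j(-1)^j\delta_Z(\xi_j)-\delta_{Z'}(\eta)=\log\|\sigma_1\|^2-\log\|\sigma_2\|^2 .
\]
Here $\sigma_1$ is the generator of Theorem \ref{thm-bl} for $Z'_V\subset Z_V$.
The generator $\sigma_2$ lives on $Y$, and comes from the spectral sequence of representations
$H^\bullet(Z,\xi_\bullet)\Rightarrow H^\bullet(Z',\eta)$.
This spectral sequence amounts to finitely many exact sequences of representations.
So $\log\|\sigma_2\|^2$ is characteristic, by Theorem \ref{thm-bgs}\,b) and \eqref{eq-fiber}.

In the formula for $\log\|\sigma_1\|^2$,
the current $\pi^*\ch(F)\,T(\xi_{\bullet,V})$ does not depend on $\e$.
By Lemma \ref{lem-split}, the forms $\Td(TZ_V)$ and $\beta$ may be replaced in the limit
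by $\pi^*\Td(TY)$ times their vertical analogues.
Both integrals then have the form \eqref{eq-fiber}.
Thus $\sum_j(-1)^j\delta_Z(\xi_j)=\delta_{Z'}(\eta)$ in $A$.

The same argument with $Z'$ empty shows that $\delta_Z$ is additive in exact sequences.
It therefore descends to $K(Z)$, and Lemma \ref{lem-hilbert} applies.
\end{proof}

\begin{thm}\label{thm-adiabatic}
Let $P=\PP(V)$ and $\omega_\e=c_1(\OO(1))+\e^{-1}\pi^*\omega_Y$.
Let $Z=\PP(\C^n)$ and $\omega_Z=c_1(\OO(1))$. As $\e\to0$,
\[
\tb(P,\omega_\e)=\chi(Z)\,\tb(Y,\e^{-1}\omega_Y)+\chi(Y)\,\tb(Z,\omega_Z)+o(1).
\]
\end{thm}

\begin{proof}
Put $\zeta=2\pi c_1(\OO(1))$.
The Leray--Hirsch decomposition $H^\bullet(P)=\bigoplus_{b=0}^{n-1}H^\bullet(Y)\,\zeta^b$
respects lattices and Hodge types.
Fix an admissible metric on $H^\bullet(Y)$, and give $H^\bullet(P)$ the orthogonal sum of $n$ copies of it.
On $H^\bullet(Z)$, make the $\zeta^b$ orthonormal. Then
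\begin{equation}\label{eq-v}
v_k(P)=\sum_bv_{k-2b}(Y),\qquad v_k(Z)=0 .
\end{equation}

The cohomology of $\Omega^b_Z$ is the trivial representation $\C\zeta^b$, in degree $b$.
Let $\Phi_b$ be the series that Proposition \ref{prop-char} attaches to $\Omega^b_Z$.
Taking $Y$ to be a point shows that its constant term is $Q_b(Z)$.
Its linear term is zero.
To see this, take $Y=\CP^1$, $F$ trivial and $V=\C^n\otimes L$, with $L$ a line bundle.
Then $P=Y\times Z$, and $L$ enters $\delta_Z(\Omega^b_Z)$ only through
$\omega_\e=\omega_Z-c_1(L)+\e^{-1}\omega_Y$.
By Theorem \ref{thm-bgs}\,a) and Lemma \ref{lem-split}, the limit is independent of $L$,
whereas $\deg V=n\deg L$ varies.

Return to general $Y$ and $V$.
The bundle $\Omega^p_P$ has a filtration with quotients
$\pi^*\Omega^a_Y\otimes(\Omega^b_Z)_V$, where $a+b=p$.
Give $\Omega^a_Y$ the metric induced by $\e^{-1}\omega_Y$.
By Lemma \ref{lem-split}, the filtration becomes orthogonally split in the limit.
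By Theorem \ref{thm-bgs}\,b), the norm of the first isomorphism in
\[
\lambda(P,\Omega^p)\simeq
\bigotimes_{a+b=p}\lambda\big(P,\pi^*\Omega^a_Y\otimes(\Omega^b_Z)_V\big)
\simeq\bigotimes_{a+b=p}\lambda(Y,\Omega^a)^{(-1)^b}
\]
therefore tends to $1$.
The second is governed by Proposition \ref{prop-char} with $F=\Omega^a_Y$;
the constant factor $\e^a$ in the metric of $F$ rescales its two sides equally.
For an $(a,q)$-form $\alpha$ on $Y$, the form $\pi^*\alpha\wedge\zeta^b$
lies in the $a$-th step of the filtration and projects to $\alpha\otimes\zeta^b$.
So the composite is the determinant of the Leray--Hirsch decomposition, and
\[
Q_p(P)=\sum_{a+b=p}\Big((-1)^bQ_a(Y)+\int_Y\Td(TY)\ch(\Omega^a_Y)\,\Phi_b(V)\Big)+o(1).
\]

Insert this and \eqref{eq-v} in the first identity of Lemma \ref{lem-h}.
By both identities of that lemma for $Y$, the terms without an integral add up to
\[
\sum_{b=0}^{n-1}\Big(\sum_a(-1)^a(a+b)Q_a(Y)+\sum_k(-1)^k(k+2b)v_k(Y)\Big)
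=n\,\tb(Y,\e^{-1}\omega_Y).
\]
Let $m=\dim Y$. By \eqref{eq-classes}, the integrals add up to
\[
\sum_b(-1)^b\int_Y\Big(-c_{m-1}+\big(\tfrac m2+b\big)c_m\Big)(TY)\;\Phi_b(V)
=\chi(Y)\sum_b(-1)^b\big(\tfrac m2+b\big)Q_b(Z).
\]
By Lemma \ref{lem-h} for $Z$, this equals $\chi(Y)\,\tb(Z,\omega_Z)$.
\end{proof}

\subsection{Behavior under deformation to the normal cone}\label{subsect-cone}

Let $X$ be compact K\"ahler.
Let $Y\subset X$ be a closed submanifold of pure positive codimension,
possibly disconnected or empty, with normal bundle $N$.
Let $X'$ be the blow-up of $X$ along $Y$, with exceptional divisor $E$.

Let $\XX$ be the blow-up of $X\times\CP^1$ along $Y\times\{0\}$,
with projection $\Pi:\XX\to\CP^1$.
For $t\neq0$, put $X_t=\Pi^{-1}(t)=X$.
The fiber over $0$ is the union of $X_0=\PP(N\oplus\OO)$ and a copy $\Sigma$ of $X'$.
They meet transversally along $H_\infty=\PP(N)$, and $\Pi$ is a submersion away from $H_\infty$.

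The strict transform $\YY\simeq Y\times\CP^1$ of $Y\times\CP^1$ is disjoint from $\Sigma$,
and meets $X_0$ in the zero section.
Let $g:\XX'\to\XX$ be the blow-up along $\YY$. Its exceptional divisor is $E\times\CP^1$.
For every $t$, the manifold $X_t'=g^{-1}(X_t)$ is the blow-up of $X_t$ along $Y$.

Let $\UU\subset\XX\setminus\Sigma$ be a compact neighborhood of $\YY$.
Let $\omega$ and $\omega'$ be any K\"ahler forms on $\XX$ and $\XX'$
with $\omega'=g^*\omega$ outside $g^{-1}(\UU)$.
The usual construction of a K\"ahler form on a blow-up \cite[\S3.3.3]{v} provides such forms.

\begin{thm}\label{thm-degeneration}
The function $t\mapsto\tb(X_t',\omega')-\tb(X_t,\omega)$ is continuous at $t=0$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Relative determinants.

Let $M$ be $\XX$ or one of the $X_t$, and let $M'=g^{-1}(M)$.
Consider Hermitian bundles $\xi$ on $M$ and $\xi'$ on $M'$,
with a map $g^*\xi\to\xi'$ that is an isometric isomorphism outside $g^{-1}(\UU)$.
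We denote such a pair by $\xi$.
Let $H_g^\bullet(M,\xi)$ be the cohomology of the cone of the pull-back map
between the Dolbeault complexes of $\xi$ and $\xi'$. The line
\[
\det H_g^\bullet(M,\xi)=\lambda(M',\xi')\otimes\lambda(M,\xi)^{-1}
\]
carries a Quillen metric, with two excision properties.
\begin{itemize}
\item[(E1)] The metric does not change if the metrics of $\xi$ and $\xi'$
are modified in the same way away from $\UU$.
\item[(E2)] Let $\xi_1\to\xi_0$ be an injective map of pairs, isometric over a neighborhood of $\UU$.
Suppose that its cokernel is a vector bundle on a smooth divisor disjoint from $\UU$.
Then $H_g^\bullet(M,\xi_1)\to H_g^\bullet(M,\xi_0)$ is an isomorphism,
and its determinant is an isometry.
\end{itemize}
For (E1), the integrals over $M$ and $M'$ in Theorem \ref{thm-bgs}\,a) are equal.
In (E2), the map is an isomorphism because the cokernels on $M$ and $M'$ are the same.
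By (E1) we may assume (A).
The currents $T$ on $M$ and $M'$ vanish over a neighborhood of $\UU$ and agree elsewhere.
So Theorem \ref{thm-bl} gives the same value on $M$ and $M'$, which proves (E2).

\smallskip
\noindent\textbf{Step 2.} The lattices.

Let $C^k$ be the cokernel of $H^k(Y,\Z)\to H^k(E,\Z)$.
For every $t\in\CP^1$, restriction to $E$ gives an exact sequence of Hodge structures
\[
0\to H^k(X_t,\Z)\to H^k(X_t',\Z)\to C^k\to0,
\]
which is split by $g_*$ (see \cite[\S7.3.3]{v}).
In particular $H^q_g(X_t,\Omega^p)=C^{p,q}$.
Fix an admissible metric on $C^\bullet\otimes\C$ and unit vectors $u_p\in\det C^{p,\bullet}$.
Let $\|u_p\|_t$ be the Quillen norm of $u_p$ in $\det H_g^\bullet(X_t,\Omega^p)$.
Apply Lemma \ref{lem-h}, with the orthogonal sum metric on
$H^\bullet(X_t')=H^\bullet(X_t)\oplus C^\bullet$. It gives
\[
\tb(X_t',\omega')-\tb(X_t,\omega)=\sum_p(-1)^pp\log\|u_p\|_t^2+\sum_k(-1)^kk\,v_k(C).
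\]
It remains to show that $\|u_p\|_t$ is continuous at $t=0$ for each $p$.

\smallskip
\noindent\textbf{Step 3.} Passage to the total space.

Let $\xi$ be the $p$-th exterior power of
$\Omega^1_{\XX}(\log\Pi^{-1}(0))/\Pi^*\Omega^1_{\CP^1}(\log0)$,
and define $\xi'$ on $\XX'$ in the same way.
Near $H_\infty$ there are coordinates with $\Pi=x_0x_1$,
and the quotient is free on $dx_0/x_0=-dx_1/x_1$ and the remaining $dx_i$.
So $\xi$ is a vector bundle.
It restricts to $\Omega^p$ on $X_t$ for $t\neq0$, and to $\Omega^p(\log H_\infty)$ on $X_0$.

Let $L=\Pi^*\OO(1)$, with sections $\mathbf s_0,\mathbf s_\infty$
such that $\Pi=\mathbf s_0/\mathbf s_\infty$, and put $\mathbf s_t=\mathbf s_0-t\mathbf s_\infty$.
Put $L_0=\OO(X_0)=L(-\Sigma)$, and identify it with $L$ away from $\Sigma$.
We use the same letters for the pull-backs to $\XX'$.

Fix a smooth function $\phi$ with compact support in $\XX\setminus\Sigma$, equal to $1$ near $\UU$.
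Choose metrics on $\xi,L,L_0$, on both $\XX$ and $\XX'$, that agree outside $\UU$.
Over a neighborhood of $\operatorname{supp}\phi$, we require the following on both manifolds.
\begin{itemize}
\item[-] The metric of $\xi$ is induced by the K\"ahler metrics of the fibers.
\item[-] The metrics of $L$ and $L_0$ are equal.
\item[-] Where $|\Pi|\leqslant1$, we have $|\mathbf s_\infty|\,|d\Pi|=1$.
Equivalently, $|d\mathbf s_t|=1$ along the fiber over $t$, for $|t|\leqslant1$.
\end{itemize}
By (E2) for the divisors $\Sigma\subset\XX$ and $H_\infty\subset X_0$, we have identifications
\begin{equation}\label{eq-excision}
H_g^\bullet(\XX,\xi\otimes L^{-1})=H_g^\bullet(\XX,\xi\otimes L_0^{-1}),\qquad
H_g^\bullet(X_0,\Omega^p)=H_g^\bullet(X_0,\xi),
\end{equation}
which are isometric on determinants.
So for every $t\in\CP^1$, including $t=0$, restriction to $X_t$ gives a long exact sequence
\[
\cdots\to H_g^q(\XX,\xi\otimes L^{-1})\xrightarrow{\ \mathbf s_t\ }
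H_g^q(\XX,\xi)\xrightarrow{\ \rho\ }C^{p,q}\to\cdots .
\]

The map $\rho$ is independent of $t$.
Indeed, it factors through restriction to $E\times\CP^1\to Y\times\CP^1$,
with coefficients in the pull-backs of $\Omega^p_E$ and $\Omega^p_Y$,
and this relative cohomology is $C^{p,\bullet}$ by the K\"unneth formula.

The map $\rho$ is also surjective.
The ideal of $Y$ becomes invertible on $\XX'$, so $\XX'\to X$ lifts to $X'$.
The lift is the identity on $X'_\infty$.
Hence every class in $H^{p,q}(X'_\infty)$ extends to $H^q(\XX',\xi')$.

Thus $\mathbf s_t:H_g^q(\XX,\xi\otimes L^{-1})\to\ker\rho$ is bijective for all $t\in\CP^1$.
The endomorphism $\mathbf s_\infty^{-1}\mathbf s_0$ of this finite-dimensional space
then has no eigenvalue. Therefore
\[
H_g^\bullet(\XX,\xi\otimes L^{-1})=0,\qquad H_g^\bullet(\XX,\xi)=C^{p,\bullet}.
\]

\smallskip
\noindent\textbf{Step 4.} The immersion formula.

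For $0<|t|\leqslant1$, apply Theorem \ref{thm-bl} and \eqref{eq-koszul}
to $X_t\subset\XX$ and to $X_t'\subset\XX'$,
with the resolution $\mathbf s_t:\xi\otimes L^{-1}\to\xi$.
For $t=0$, do the same with $L_0$ in place of $L$.
Condition (A) already holds near $\operatorname{supp}\phi$.
For each $t$, we achieve it elsewhere by changing the metric of the line bundle
in the same way on $\XX$ and $\XX'$, which (E1) permits.

Subtract the two formulas.
The parts of the integrals weighted by $1-\phi$ are equal, and cancel.
Using (E1), and \eqref{eq-excision} when $t=0$, we obtain for all $|t|\leqslant1$
\[
\log\|u_p\|^2_{\det H_g^\bullet(\XX,\xi)}
-\log\|1\|^2_{\det H_g^\bullet(\XX,\xi\otimes L^{-1})}
-\log\|u_p\|_t^2=I_t'-I_t,
\]
where
\[
I_t=\int_{\XX}\phi\,\Td(T\XX)\Td(L)^{-1}\ch(\xi)\log|\mathbf s_t|^2
+\int_{X_t}\phi\,\beta\,\ch(\xi)
\]
and $I_t'$ is the same expression on $\XX'$.
The first two terms on the left do not depend on $t$.
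The maps $\Pi$ and $\Pi\circ g$ are submersions over $\operatorname{supp}\phi$,
so $I_t$ and $I_t'$ are continuous in $t$.
Hence so is $\|u_p\|_t$.
\end{proof}

\section{BCOV invariant}\label{sect-inv}

\subsection{Basic properties}

\begin{prop}\label{prop-basic}
The number $\tau_d(X,\gamma)$ is independent of $\omega$. For $z\in\C^*$,
\begin{equation}\label{eq-scale}
\tau_d(X,z\gamma)=\tau_d(X,\gamma)-\tfrac1{12}\chi_d(X,\gamma)\log|z|^{2/d}.
\end{equation}
\end{prop}

\begin{proof}
Any two K\"ahler forms belong to a smooth family parametrized by $\CP^1$.
Let $e_J=\ctop(TD_J)$, computed on $D_J\times\CP^1$.
Theorem \ref{thm-bgs}\,a) with \eqref{eq-classes}, the Poincar\'e--Lelong formula
and the definition of $\widetilde c_{J,j}$ give, on $\CP^1$,
\begin{align*}
12\,dd^c\tb(D_J,\omega)&=\int_{D_J}e_J\,c_1(TD_J),\\
12\,dd^ca_J&=\int_{D_J}e_J\Big(c_1(TD_J)+\sum_{j\in J}\frac{m_j+d}d\,c_1(L_{J,j})\Big)
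+\sum_{j\notin J}\frac{m_j}d\int_{D_{J\cup j}}e_J,\\
12\,dd^cb_{J,j}&=\int_{D_J}\big(e_{J\setminus j}-e_J\,c_1(L_{J,j})\big).
\end{align*}
When $12\,dd^c$ is applied to \eqref{eq-tau}, only the integrals $\int_{D_{J\cup j}}e_J$ remain.
Their coefficients are $-\big(m_jw^J+(m_j+d)w^{J\cup j}\big)/d=0$.
So \eqref{eq-tau} is harmonic on $\CP^1$, hence constant.
Formula \eqref{eq-scale} follows from $\int_{D_J}\ctop(TD_J)=\chi(D_J)$.
\end{proof}

\subsection{Projective bundles}

Let $Y$ be compact K\"ahler.
Let $N$ be a bundle of rank $r\geqslant1$ on $Y$,
with a surjection onto a sum of line bundles $L_1\oplus\dots\oplus L_s$.
Let $\pi:P=\PP(N\oplus\OO)\to Y$ be the projection.
Put $H_j=\PP(\ker(N\to L_j)\oplus\OO)$ and $H_\infty=\PP(N)$.

\begin{prop}\label{prop-bundle}
Let $(P,\gamma)$ be a $d$-Calabi--Yau pair with
$\mathrm{div}(\gamma)=\pi^*D_Y+\sum_{j=1}^sm_jH_j+m_\infty H_\infty$,
where $D_Y$ is a divisor on $Y$. Then
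\[
\tau_d(P,\gamma)=\chi_d(Y,D_Y)\,\tau_d(\CP^r,\gamma_{r,m_1,\dots,m_s}).
\]
\end{prop}

\begin{proof}
Write $(Z,\gamma_Z)=(\CP^r,\gamma_{r,m_1,\dots,m_s})$.
Comparing degrees on a fiber gives $m_\infty=-\sum_{j\leqslant s}m_j-(r+1)d$.
The automorphism $z\mapsto2z$ of $Z$ multiplies $\gamma_Z$ by $2^{-m_\infty-d}\neq1$
and preserves $\tau_d$. By \eqref{eq-scale},
\begin{equation}\label{eq-chi0}
\chi_d(Z,\gamma_Z)=0 .
\end{equation}

Give $N$ a metric for which the lines $L_j^*\subset N^*$ are orthogonal,
and give $N\oplus\OO$ the sum metric.
We compute $\tau_d(P,\gamma)$ with the form $\omega_\e$ of Theorem \ref{thm-adiabatic}.
Each stratum $P_{I,J}$ is a projective subbundle of $P$ over a stratum $Y_I$ of $D_Y$.
Its fiber is a stratum $Z_J$ of $Z$, with $J\subseteq\{1,\dots,s,\infty\}$.
Let $B_{I,J}(\e)$ and $B_J$ be the brackets in \eqref{eq-tau} for $P_{I,J}$ and $Z_J$.
We claim that
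\begin{equation}\label{eq-bracket}
B_{I,J}(\e)=\chi(Y_I)B_J+\chi(Z_J)A_I(\e)+o(1),
\end{equation}
with $A_I(\e)$ independent of $J$. We check this term by term.

For $\tb$, it is Theorem \ref{thm-adiabatic}.

For the terms $b$, apply Lemma \ref{lem-split}.
If $j\in J$, the limit is $\chi(Y_I)$ times the term $b_{J,j}$ of $Z$.
If $j\in I$, it is $\chi(Z_J)$ times the term $b_{I,j}$ of $(Y,D_Y)$.

For the term $a$, fix $y\in Y_I$.
Take a holomorphic frame of $N$ that is unitary at $y$
and in which $H_1,\dots,H_s$ are the first coordinate hyperplanes.
In this trivialization $\gamma=\eta\boxtimes\gamma_Z$,
where $\eta$ is a local meromorphic section of $K_Y^d$ with divisor $D_Y$.
By Lemma \ref{lem-split}, on the fiber over $y$,
\[
\log|\gamma_{I,J}|^2=\kappa_I\log\e+\log|\eta_I(y)|^2+\log|(\gamma_Z)_J|^2+o(1),
\]
uniformly in $y$, where $\kappa_I=d\dim Y_I+\sum_{j\in I}(m_j+d)$.
The function $\log|\eta_I(y)|$ depends neither on the frame nor on $J$,
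and has only logarithmic singularities.
The form $\ctop(TP_{I,J})$ has integral $\chi(Y_I)\chi(Z_J)$ for every $\e$,
and tends to $\ctop(T_\pi)\,\pi^*\ctop(TY_I)$.
Integrating first along the fibers, we see that the term $a$ of $P_{I,J}$ equals
\[
\chi(Y_I)\,a_J+\frac{\chi(Z_J)}{12d}\Big(\kappa_I\chi(Y_I)\log\e
+\int_{Y_I}\ctop(TY_I)\log|\eta_I|^2\Big)+o(1),
\]
where $a_J$ refers to $Z$. This proves \eqref{eq-bracket}.

Multiply \eqref{eq-bracket} by $w^Iw^J$ and sum over $I$ and $J$.
The terms $A_I(\e)$ disappear by \eqref{eq-chi0}, and the result follows as $\e\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

We use the spaces and K\"ahler forms of \S\ref{subsect-cone}.

\smallskip
\noindent\textbf{Step 1.} A family of pairs.

For $t\in\C^*$, put $\gamma_t=t^{-(m_0+d)}\gamma$ on $X_t=X$.
Take coordinates $(z_1,\dots,z_r,y)$ on $X$ with $Y=\{z=0\}$,
such that $D_j=\{z_j=0\}$ for $j\leqslant s$ and the other $D_j$ are given by coordinates $y_i$.
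Then
\[
\gamma=u(z,y)\,\mu(y)\,z_1^{m_1}\cdots z_s^{m_s}\,(dz\wedge dy)^d,
\]
where $u$ is a unit and $\mu$ is a Laurent monomial.
The substitution $z=tx$ gives coordinates $(t,x,y)$ on $\XX\setminus\Sigma$, in which
\[
\gamma_t=u(tx,y)\,\mu(y)\,x_1^{m_1}\cdots x_s^{m_s}\,(dx\wedge dy)^d .
\]
Setting $t=0$ defines a meromorphic section $\gamma_0$ of $K_{X_0}^d$.
Its divisor has the form required in Proposition \ref{prop-bundle},
with $L_j$ the restriction to $Y$ of the normal bundle of $D_j$,
and with $m_\infty=-m_0-2d\neq-d$.

The manifold $X_0'$ is the $\CP^1$-bundle $\PP(\OO_E(-1)\oplus\OO)$ over $E=\PP(N)$.
The divisor of $g^*\gamma_0$ is the pull-back of $D_E$,
plus $m_0$ times the zero section, plus $m_\infty$ times the section at infinity.
Put $\Delta(t)=\tau_d(X_t',g^*\gamma_t)-\tau_d(X_t,\gamma_t)$ for $t\in\C$.
Two applications of Proposition \ref{prop-bundle} give
\begin{equation}\label{eq-delta0}
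\Delta(0)=\chi_d(E,D_E)\,\tau_d(\CP^1,\gamma_{1,m_0})
-\chi_d(Y,D_Y)\,\tau_d(\CP^r,\gamma_{r,m_1,\dots,m_s}).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Continuity of $\Delta$ at $t=0$.

We compute $\Delta(t)$ from \eqref{eq-tau}, using $\omega$ and $\omega'$.
The strata inside $H_\infty$ occur only for $t=0$.
They lie outside $\UU$, so they contribute equally to $X_0$ and $X_0'$, and cancel.

Consider the terms $\tb$ of the other strata.
The strata of $X_t'$ inside $E$, and the components of strata of $X_t$ inside $Y$,
are fixed manifolds whose metrics vary smoothly with $t$.
Their torsions are continuous by Theorem \ref{thm-bgs}\,a).
The remaining strata come from the connected components $M$ of the $D_J$ with $M\not\subset Y$.
For such $M$, the closure of $M\times\C^*$ in $\XX$ and its strict transform in $\XX'$
are the two spaces that \S\ref{subsect-cone} attaches to $(M,M\cap Y)$.
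They contribute $w^J\big(\tb(M_t',\omega')-\tb(M_t,\omega)\big)$,
which is continuous at $t=0$ by Theorem \ref{thm-degeneration}.

The integrands of the terms $a$ and $b$ for $X_t$ and $X_t'$ agree outside $\UU$.
In their difference we may therefore insert a cut-off function
with compact support in $\XX\setminus\Sigma$, equal to $1$ on $\UU$.
Over this support, the strata are products with the $t$-line
in the coordinates of Step 1 and in the induced charts of $\XX'$.
Each integrand is a sum of smooth forms and of smooth forms times $\log|x|$,
with $x$ a fiber coordinate.
So these integrals are continuous in $t$.

\smallskip
\noindent\textbf{Step 3.} End of the proof.

By Proposition \ref{prop-basic}, for $t\in\C^*$,
\[
\Delta(t)=\tau_d(X',f^*\gamma)-\tau_d(X,\gamma)
+\frac{m_0+d}{12d}\big(\chi_d(X',f^*\gamma)-\chi_d(X,\gamma)\big)\log|t|^2 .
\]
By Step 2, this has the finite limit $\Delta(0)$ as $t\to0$.
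Since $m_0+d\neq0$, it follows that $\chi_d(X',f^*\gamma)=\chi_d(X,\gamma)$
and $\tau_d(X',f^*\gamma)-\tau_d(X,\gamma)=\Delta(0)$.
With \eqref{eq-delta0}, this proves Theorem \ref{thm-main}. \qed

\end{document}
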